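# A short proof of Lipschitz stability and the minimax lower bound for low frequency diffusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alberti, Barnes, Jambhale and Nickl proved two theorems about a reflected diffusion observed at a fixed time step: an $L^1$ Lipschitz stability estimate for its diffusivity, and a minimax lower bound for estimating its transition operator. We derive both from one inequality, a Lipschitz stability estimate in $H^1$, which follows from a short absorption argument. Only textbook results are quoted.

## 1. Results

Let $\mathcal O\subset\mathbb R^d$, $d\ge1$, be a bounded connected open set with smooth boundary. Fix $D,U,f_{\min}>0$ and

$$s\ge m:=\lfloor d/2\rfloor+2,\qquad \mathcal F:=\{f:\ \|f\|_{H^s(\mathcal O)}\le U,\ f\ge f_{\min}\}.$$

For any function $h$ write $L_hu=\nabla\cdot(h\nabla u)$. For $f\in\mathcal F$ let $P_f=e^{DL_f}$, with Neumann boundary conditions.

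Let $\mathbb P_f$ be the law of the stationary Markov chain $X=(X_0,X_D,\dots,X_{ND})$ with $X_0\sim\mathrm{Unif}(\mathcal O)$ and transition operator $P_f$. For convex $\mathcal O$ and $s>2+d/2$ this is the model of [1, 7], in which $X$ is a sample of the reflected diffusion with drift $\nabla f$ and volatility $\sqrt{2f}$.

**Theorem 1 (stability).** *Let $K\subset\mathcal O$ be compact. There is $C=C(\mathcal O,K,D,s,U,f_{\min})$ such that, for all $f,g\in\mathcal F$ with $f=g$ outside $K$,*

$$\|f-g\|_{H^1}\le C\,\|P_f-P_g\|_{H^2\to H^2}.$$

**Theorem 2 (minimax lower bound).** *Suppose $U>f_{\min}|\mathcal O|^{1/2}$. For every $\beta<1$ there is $c=c(\beta,\mathcal O,D,s,U,f_{\min})>0$ such that*

$$\liminf_{N\to\infty}\ \inf_{\tilde P}\ \sup_{f\in\mathcal F}\ \mathbb P_f\Big(\|\tilde P-P_f\|_{H^2\to H^2}>cN^{-\frac{s-1}{2s+2+d}}\Big)\ge\beta .$$

*The infimum is over all estimators $\tilde P=\tilde P(X)$ with values in the bounded operators on $H^2$.*

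The condition on $U$ only says that $\mathcal F$ has more than one element. Indeed, the usual (Sobolev–Slobodeckij) norm satisfies $\|f\|_{H^s}\ge\|f\|_{L^2}$, with equality for constants. The condition is therefore necessary, and it is implicit in [1].

### Previous results

Gobet, Hoffmann and Reiß [4] treated low frequency estimation for $d=1$. In general dimension, Nickl [7] constructed an estimator attaining the rate in Theorem 2 and proved the lower bound on a specially chosen domain. He also proved logarithmic stability in general, and $L^2$ Lipschitz stability under a "hot spots" hypothesis on the first eigenfunctions.

Alberti, Barnes, Jambhale and Nickl [1, Theorems 2.1 and 2.2] removed the spectral hypotheses. They proved:

- Theorem 1 with $L^1$ in place of $H^1$, for $s>\max(d,2+d/2)$;
- Theorem 2 with "$>1/4$" in place of "$\ge\beta$", for convex $\mathcal O$ and $s>\max(2d-1,2+d/2)$.

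To our knowledge these are the best previous results, and no other proofs of them have appeared. The recent stability theorem of Lin and Lin [6] concerns a different experiment, driven by Dirichlet boundary data.

### What is new

Since $m\le2+d/2$, Theorems 1 and 2 contain both theorems of [1]. They strengthen $L^1$ to $H^1$ and require less smoothness. The main contribution is the simpler proof.

Put $h=f-g$. If $\phi$ equals the coordinate $x_i$ near $K$, then $L_h\phi=\partial_ih$. Expand $\phi$ in eigenfunctions of $L_g$ and apply $L_h$ to the expansion. The low frequencies are controlled by $P_f-P_g$. The high frequencies contribute a small multiple of $\|h\|_{H^1}$, which is absorbed. This proves Theorem 1.

The $H^1$ norm also gives exactly the separation of hypotheses needed for Theorem 2. An $L^1$ estimate is one derivative too weak for this, and [1] uses a separate argument. The table lists the simplifications.

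| Ingredient in [1] | Replacement here |
|---|---|
| Parabolic pseudo-linearisation identity from [7] | The scalar inequality (2) |
| Transport estimate for $\lvert h\rvert$ and non-vanishing of eigenfunction gradients | $L_h\phi=\partial_ih$ and absorption |
| Kato's perturbation theory for a multiple eigenvalue, and $C^2$ convergence of the perturbed eigenfunctions | Not needed |
| Anisotropic Daubechies wavelets adapted to an eigenfunction | An arbitrary bump function |
| Information bound quoted from [7] | Lemma 4, proved directly |

Several ideas are borrowed. Testing $P_f-P_g$ on eigenfunctions comes from [7], and (1) below is essentially [1, Lemma 3.1] with a shorter proof. The truncated expansion of a cut-off coordinate function appears in [1, Lemma 3.8], following an idea of Alberti, where it serves to exclude common critical points. Recovering coefficients from solutions with independent gradients is familiar in inverse problems with internal data [2].

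Lemmas 3 and 4 are variants of [7, Proposition 2 and Theorem 11]. Bounding information distances through Hilbert–Schmidt norms and inverse generators goes back to [4]. The last step is Fano's method [9] in its counting form (see [3]).

## 2. Preliminaries

Write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\mathcal O)$. The notation $a\lesssim b$ means $a\le Cb$ with $C$ depending only on $\mathcal O,K,D,s,U,f_{\min}$.

For $f\in\mathcal F\subset C^1(\overline{\mathcal O})$ put $A_f=1-L_f$, so that $P_f=e^De^{-DA_f}$. The operator $A_f\ge1$ is self-adjoint with compact inverse. Its domain $H^2_\nu=\{u\in H^2:\partial_\nu u=0\text{ on }\partial\mathcal O\}$ does not depend on $f$. Moreover $\operatorname{Dom}A_f^{1/2}=H^1$ and

$$\|A_f^{1/2}u\|^2=\int_{\mathcal O}\big(u^2+f|\nabla u|^2\big).$$

We use four textbook facts. See [8] for the first three.

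**(F1) Products.** Since $m-1>d/2$, we have $\|uv\|_{H^j}\lesssim\|u\|_{H^{m-1}}\|v\|_{H^j}$ for $0\le j\le m-1$. For $f\in\mathcal F$, the functions $f$, $\nabla f$ and $1/f$ have $H^{m-1}$ norms $\lesssim1$.

**(F2) Regularity for the Neumann Laplacian.** If $u\in H^2_\nu$ and $\Delta u\in H^j$ for an integer $j\ge0$, then $u\in H^{j+2}$ and $\|u\|_{H^{j+2}}\le C_j(\|\Delta u\|_{H^j}+\|u\|)$.

**(F3) Weyl's bound.** The eigenvalues $\lambda_1\le\lambda_2\le\cdots$ of $A_f$ satisfy $\lambda_k\gtrsim k^{2/d}$. This is uniform in $f$ by min–max comparison with $1-f_{\min}\Delta$.

**(F4) Positivity.** For a constant $a>0$, the kernel of $P_a=e^{Da\Delta}$ has a positive minimum on $\overline{\mathcal O}\times\overline{\mathcal O}$. Indeed it is continuous there, and positive by the strong maximum principle and Hopf's lemma.

**Lemma 3.** *Let $f\in\mathcal F$, $A=A_f$ and $j\in\{0,\dots,m+1\}$.*

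*(a) If $u\in\operatorname{Dom}A^{j/2}$, then $u\in H^j$ and $\|u\|_{H^j}\lesssim\|A^{j/2}u\|$.*

*(b) If $u\in H^j$ has compact support in $\mathcal O$, then $u\in\operatorname{Dom}A^{j/2}$ and $\|A^{j/2}u\|\lesssim\|u\|_{H^j}$.*

*Proof.* The cases $j=0,1$ are clear. Let $j\ge2$ and argue by induction.

For (a), write $\Delta u=f^{-1}(u-Au-\nabla f\cdot\nabla u)$. By (F1), (F2), the induction hypothesis and $A\ge1$,

$$\|u\|_{H^j}\lesssim\|Au\|_{H^{j-2}}+\|u\|_{H^{j-1}}\lesssim\|A^{j/2}u\|.$$

For (b), we have $u\in H^2_\nu$. The function $Au=u-f\Delta u-\nabla f\cdot\nabla u$ has compact support, and $\|Au\|_{H^{j-2}}\lesssim\|u\|_{H^j}$ by (F1). Apply the induction hypothesis to $Au$. ∎

## 3. Proof of Theorem 1

Put $h=f-g$ and $\delta=\|P_f-P_g\|_{H^2\to H^2}$. Let $(u_k)$ be an orthonormal basis of $L^2$ with $A_gu_k=\lambda_ku_k$.

**Step 1: one eigenfunction.** We claim that

$$\|L_hu_k\|\lesssim\lambda_ke^{D\lambda_k}\,\delta.\tag{1}$$

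The inequality $e^y\ge1+y$ gives $|x|\le(1+\max(x,0))\,|1-e^{-x}|$ for all real $x$. Taking $x=D(\mu-\lambda)$ yields

$$|\mu-\lambda|\le(1+D^{-1})\,e^{D\lambda}\,\mu\,|e^{-D\mu}-e^{-D\lambda}|\qquad(\lambda,\mu\ge1).\tag{2}$$

Since $u_k$ is an eigenfunction of $A_g$ and lies in the domain of $A_f$,

$$-L_hu_k=(A_f-\lambda_k)u_k,\qquad (P_f-P_g)u_k=e^D\big(e^{-DA_f}-e^{-D\lambda_k}\big)u_k .$$

Expand $u_k$ in an eigenbasis of $A_f$ and apply (2) to each coefficient. This gives

$$\|L_hu_k\|\lesssim e^{D\lambda_k}\|A_f(P_f-P_g)u_k\|\lesssim e^{D\lambda_k}\,\delta\,\|u_k\|_{H^2}.$$

By Lemma 3(a), $\|u_k\|_{H^2}\lesssim\lambda_k$, which proves (1).

**Step 2: absorption.** For $i\in\{1,\dots,d\}$ fix $\phi\in C_c^\infty(\mathcal O)$ equal to $x_i$ near $K$. Since $h$ vanishes outside $K$,

$$L_h\phi=\partial_ih .$$

For $\Lambda\ge1$ write

$$\phi=\sum_{\lambda_k\le\Lambda}\langle\phi,u_k\rangle u_k+r .$$

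By (F3) the sum has $\lesssim\Lambda^{d/2}$ terms, and each coefficient has modulus at most $\|\phi\|\lesssim1$. By Lemma 3,

$$\|r\|_{H^m}\lesssim\|A_g^{m/2}r\|\le\Lambda^{-1/2}\|A_g^{(m+1)/2}\phi\|\lesssim\Lambda^{-1/2}.$$

Hence (F1) with $j=1$ gives

$$\|L_hr\|\lesssim\|h\nabla r\|_{H^1}\lesssim\Lambda^{-1/2}\|h\|_{H^1}.$$

Now apply $L_h$ to the decomposition of $\phi$, use (1), and sum over $i$. By Poincaré's inequality for $h\in H^1_0$,

$$\|h\|_{H^1}\le C\sum_{i=1}^d\|\partial_ih\|\le C'\Lambda^{1+d/2}e^{D\Lambda}\,\delta+C'\Lambda^{-1/2}\|h\|_{H^1},$$

where $C'\ge1$ is independent of $\Lambda$, $f$ and $g$. Take $\Lambda=(2C')^2$ and move the last term to the left. ∎

## 4. Proof of Theorem 2

Theorem 1 will separate the hypotheses. The next lemma will show that their laws are close. By (F3), each $P_f$ is Hilbert–Schmidt on $L^2$. Its kernel $p_f$ is the transition density of the chain.

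**Lemma 4.** *If $f,g\in\mathcal F$ and $f-g=\partial_1w$ with $w\in C_c^\infty(\mathcal O)$, then*

$$\|p_f-p_g\|_{L^2(\mathcal O\times\mathcal O)}=\|P_f-P_g\|_{\rm HS}\lesssim\|w\|_\infty .$$

*Proof.* Let $R=A_f^{-1}-A_g^{-1}$. For $u,v\in H^2_\nu$,

$$\langle RA_gu,A_fv\rangle=-\int(f-g)\,\nabla u\cdot\nabla v=\int w\,\partial_1(\nabla u\cdot\nabla v).$$

By Lemma 3(a) with $j=2$, the modulus of this is $\lesssim\|w\|_\infty\|A_gu\|\,\|A_fv\|$. Since $A_f$ and $A_g$ are onto, $\|R\|_{L^2\to L^2}\lesssim\|w\|_\infty$.

We have $P_f=\Phi(A_f^{-1})$, where $\Phi(t)=e^{D-D/t}$ satisfies $|\Phi'(t)|\lesssim t^d$ on $(0,1]$. Let $(u_k,\lambda_k)$ and $(v_l,\mu_l)$ be the orthonormal eigenpairs of $A_g$ and $A_f$, respectively. Then $\langle Ru_k,v_l\rangle=(\mu_l^{-1}-\lambda_k^{-1})\langle u_k,v_l\rangle$, so the mean value theorem gives

$$|\langle(P_f-P_g)u_k,v_l\rangle|=|\Phi(\mu_l^{-1})-\Phi(\lambda_k^{-1})|\,|\langle u_k,v_l\rangle|\lesssim(\lambda_k^{-d}+\mu_l^{-d})\,|\langle Ru_k,v_l\rangle| .$$

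Square and sum over $k$ and $l$. By Parseval's identity, the self-adjointness of $R$, and (F3),

$$\|P_f-P_g\|_{\rm HS}^2\lesssim\sum_k\lambda_k^{-2d}\|Ru_k\|^2+\sum_l\mu_l^{-2d}\|Rv_l\|^2\lesssim\|w\|_\infty^2 .\qquad∎$$

**Step 1: hypotheses.** Fix a constant $a$ with $f_{\min}<a<U|\mathcal O|^{-1/2}$, a closed cube $K\subset\mathcal O$, and a nonzero $\psi\in C_c^\infty((0,1)^d)$. These choices depend only on $\mathcal O,U,f_{\min}$.

Put $\varepsilon=N^{-1/(2s+2+d)}$. For large $N$, the cube $K$ contains $n\gtrsim\varepsilon^{-d}$ disjoint cubes $z_i+(0,\varepsilon)^d$. For $\eta>0$ and $\theta\in\{0,1\}^n$ set

$$w_\theta(x)=\eta\,\varepsilon^{s+1}\sum_{i=1}^n\theta_i\,\psi\Big(\frac{x-z_i}{\varepsilon}\Big),\qquad f_\theta=a+\partial_1w_\theta .$$

The summands have disjoint supports. Hence $\|f_\theta-a\|_\infty\lesssim\eta$, and $\|f_\theta-a\|_{H^j}\lesssim\eta\varepsilon^{s-j}$ for integers $0\le j\le s+1$. Interpolation gives $\|f_\theta-a\|_{H^s}\lesssim\eta$. So every $f_\theta$ lies in $\mathcal F$ once $\eta$ is small, independently of $N$.

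**Step 2: separation.** Let $\rho$ be the Hamming distance. Then

$$\|\nabla(f_\theta-f_{\theta'})\|^2=\eta^2\varepsilon^{2s-2+d}\,\|\nabla\partial_1\psi\|_{L^2(\mathbb R^d)}^2\;\rho(\theta,\theta').$$

Here $\nabla\partial_1\psi\not\equiv0$, because $\psi$ is nonzero and compactly supported. By Theorem 1 there is $c_0>0$, independent of $N$ and $\eta$, such that

$$\rho(\theta,\theta')>n/4\quad\Longrightarrow\quad\|P_{f_\theta}-P_{f_{\theta'}}\|_{H^2\to H^2}>2c_0\eta\,\varepsilon^{s-1}.\tag{3}$$

**Step 3: information.** All the chains are stationary with uniform marginals. By the Markov property and $\log t\le t-1$, the Kullback–Leibler divergence satisfies

$$\mathrm{KL}(\mathbb P_{f_\theta},\mathbb P_a)=\frac N{|\mathcal O|}\iint p_{f_\theta}\log\frac{p_{f_\theta}}{p_a}\le\frac N{|\mathcal O|}\iint\frac{(p_{f_\theta}-p_a)^2}{p_a}.$$

By (F4) and Lemma 4,

$$\mathrm{KL}(\mathbb P_{f_\theta},\mathbb P_a)\lesssim N\eta^2\varepsilon^{2s+2}=\eta^2\varepsilon^{-d}\lesssim\eta^2n.\tag{4}$$

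**Step 4: Fano's argument.** Let $\theta$ be uniform on $\{0,1\}^n$. Let $\mathbf P$ be the law of $(\theta,X)$ when $X\sim\mathbb P_{f_\theta}$ given $\theta$. Let $\mathbf Q$ be its law when $X\sim\mathbb P_a$ independently of $\theta$. Averaging (4) gives $\mathrm{KL}(\mathbf P,\mathbf Q)\le C\eta^2n$.

For an estimator $\tilde P$, consider the event

$$E=\big\{(\theta,X):\ \|\tilde P(X)-P_{f_\theta}\|_{H^2\to H^2}\le c_0\eta\,\varepsilon^{s-1}\big\}.$$

By (3), for each $X$ the set of $\theta$ with $(\theta,X)\in E$ lies in a Hamming ball of radius $n/4$. Hoeffding's inequality [5] therefore gives

$$\mathbf Q(E)\le\Pr\big(\mathrm{Bin}(n,\tfrac12)\le n/4\big)\le e^{-n/8}.$$

Jensen's inequality on $E$ and on its complement gives

$$\mathrm{KL}(\mathbf P,\mathbf Q)\ge\mathbf P(E)\log\frac1{\mathbf Q(E)}-\log2\ge\frac n8\,\mathbf P(E)-\log 2 .$$

Consequently, for every estimator,

$$\max_\theta\ \mathbb P_{f_\theta}\big(\|\tilde P-P_{f_\theta}\|_{H^2\to H^2}>c_0\eta\,\varepsilon^{s-1}\big)\ge1-\mathbf P(E)\ge1-8C\eta^2-\frac{8\log2}{n}.$$

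Choose $\eta$ small enough that also $8C\eta^2\le1-\beta$. Since $n\to\infty$ and $\varepsilon^{s-1}=N^{-(s-1)/(2s+2+d)}$, Theorem 2 follows with $c=c_0\eta$. ∎
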